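# Mixed and Correlated Equilibria of Price Competition in Combinatorial Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pricing game of Babaioff, Nisan and Paes Leme, in which each seller posts a price for one item and a single buyer purchases his favorite bundle. They showed that the sellers' utilities are unique over pure equilibria when the buyer is submodular, and over mixed equilibria when he has a gross substitutes valuation and breaks ties consistently.

For gross substitutes we extend uniqueness to all correlated equilibria and all tie-breaking rules. For submodular buyers we show that uniqueness over mixed equilibria is false, already for a coverage valuation with six sellers. We then determine exactly how much welfare can be lost. The Price of Anarchy for submodular buyers, over mixed and over correlated equilibria alike, is $1+\xi\approx 2.1997$, where $\xi$ is the positive solution of $\xi\tanh\xi=1$.

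## 1 Introduction

Online sellers revise their prices many times a day, often using software that reacts to the same market data as their rivals' software. It is natural to model such prices as random, and possibly correlated. In Bertrand competition this makes no difference, since undercutting removes all profit either way. We ask whether it makes a difference when the buyer wants several products that only partly replace one another.

Babaioff, Nisan and Paes Leme [3] introduced a model for this setting. A buyer has a valuation $v$ over subsets of a set $N$ of items, and each item is priced by a different seller. If $v$ is submodular, every pure Nash equilibrium is efficient and pays seller $i$ his marginal contribution $m_i=v(N)-v(N\setminus i)$. They ask whether this uniqueness extends to mixed equilibria [3, Section 4.2]. They prove that it does if $v$ is gross substitutes and the buyer's tie-breaking rule also satisfies the substitutes condition.

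**Our results.** We strengthen their theorem and settle the submodular case.

- *Gross substitutes* (Theorem 4). In every correlated equilibrium, under every tie-breaking rule, the outcome is efficient and each seller $i$ earns exactly $m_i$ with probability one.
- *Failure of uniqueness* (Theorem 2). There is a coverage valuation on six items with all $m_i=0$ that has a mixed Nash equilibrium in which every seller makes a profit. In larger submodular markets, sellers who get almost none of the surplus in pure equilibria can get almost all of it in a mixed one (Corollary 8).
- *The exact Price of Anarchy* (Theorems 5 and 7). For submodular $v$, every correlated equilibrium has expected welfare at least $v(N)/(1+\xi)$. The constant is optimal, even for mixed Nash equilibria.

The positive results need only one kind of deviation, in which a seller caps his price. The negative results use pairs of sellers who are complements when competing against a third bundle. Such a pair can randomize in equilibrium, and so acts as a coin that decides which other sellers are hired.

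**Conclusions and Open Problems.** Submodularity makes pure equilibria competitive, but it allows randomizing sellers to destroy more than half of the welfare. Gross substitutability rules this out even under correlation. Two questions remain.

- Our examples work for every maximal tie-breaking rule, the assumption under which [3] proves that pure equilibria exist. We do not know if there are examples that work for every rule.
- We do not determine the Price of Anarchy over coarse correlated equilibria.

**Related Work.** The closest work is [3]. Its successors study sellers with several items [11], a budgeted buyer [4] and several buyers [5], and concentrate on pure equilibria. Other recent work treats mixed equilibria of Bertrand networks, which have many buyers [9], and two sellers competing with lotteries [2]. We know of no earlier result on the mixed equilibria of the single-buyer game for general submodular valuations.

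Jann and Schottmüller [10] proved that Bertrand competition has a unique correlated equilibrium, and Feldman, Lucier and Nisan [7] proved an analogue for single-item first-price auctions. Theorem 4 uses the idea, familiar from these results, of deviating near the extreme of the support. It cannot extend to coarse correlated equilibria, which can be profitable even in Bertrand competition [13]. Our coin is a mixed equilibrium of the Nash demand game, whose mixed equilibria were characterized by Malueg [12]. The lower bound also uses the multilinear extension of a set function [6].

## 2 Preliminaries

Let $N=[n]$, and let $v:2^N\to\mathbb R_+$ be monotone with $v(\emptyset)=0$. Write $v(i\mid S)=v(S\cup i)-v(S)$, which is zero for $i\in S$, and let $m_i=v(i\mid N\setminus i)$. For a price vector $p\in\mathbb R_+^n$ write $p(S)=\sum_{i\in S}p_i$. The *demanded sets* $D(v;p)$ are the maximizers of $v(S)-p(S)$.

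A *decision map* is a Borel selection $X(p)\in D(v;p)$. It is *maximal* if $X(p)$ is never a proper subset of a demanded set. Seller $i$ has utility $u_i(p)=p_i\cdot\mathbb I\{i\in X(p)\}$, and the welfare is $v(X(p))$. We often write $X$ for $X(p)$.

A random price vector $p$ is a *correlated equilibrium* [1] if
$$\mathbb E\,u_i(p)\ge \mathbb E\,u_i(\phi(p_i),p_{-i})$$
for every $i$ and every Borel $\phi:\mathbb R_+\to\mathbb R_+$. A *mixed Nash equilibrium* is a correlated equilibrium with independent coordinates. For these it suffices to check constant $\phi$. The *Price of Anarchy* is the supremum of $v(N)/\mathbb E\,v(X(p))$ over the instances and equilibria considered.

We use two classes of valuations.

- $v$ is *submodular* if $v(i\mid S)$ is non-increasing in $S$.
- $v$ is *gross substitutes* if, whenever $S\in D(v;p)$ and $p'\ge p$, some set in $D(v;p')$ contains $\{j\in S:p_j=p'_j\}$.

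Gross substitutes valuations are submodular. By a theorem of Fujishige and Yang [8], they have the following *exchange property*. For all $Y,S\subseteq N$ and $i\in Y\setminus S$, either
$$v(Y)+v(S)\le v(Y\setminus i)+v(S\cup i),\tag{E1}$$
or there is $j\in S\setminus Y$ with
$$v(Y)+v(S)\le v((Y\setminus i)\cup j)+v((S\setminus j)\cup i).\tag{E2}$$
(For monotone $v$, allowing negative prices in the definition does not change the class.) The property is preserved when an additive function is subtracted from $v$.

The *threshold* of seller $i$ is
$$\tau_i=\max_{S\not\ni i}\,[v(S\cup i)-p(S)]-\max_{S\not\ni i}\,[v(S)-p(S)].$$
It depends only on $p_{-i}$. The seller is chosen if $p_i<\tau_i$, and is not chosen if $p_i>\tau_i$. For submodular $v$ we have $\tau_i\ge m_i$. If $i\notin X$, then for every $Y\ni i$,
$$\tau_i\ge p_i+[v(Y)-p(Y)]-[v(X)-p(X)].\tag{1}$$
In particular, $\tau_i\ge v(i\mid X)$.

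## 3 Examples and Non-Uniqueness of Equilibrium

We start with the source of randomness in all our constructions.

**Example 1 (Nash demand game).** Let $K>2a>0$. Two sellers are both paid if their prices sum to at most $K$, and otherwise neither is paid. Let their prices $P,P'$ be independent, with distribution function
$$F_{a,K}(x)=\frac{a}{K-x},\qquad a\le x\le K-a,$$
and no mass outside this interval. There is an atom at $a$, and the rest of the distribution has density at most $1/a$. We record three facts.

(a) The revenue $s\cdot\Pr[s+P'\le K]$ equals $a$ for $s\in[a,K-a]$, and equals $0$ for $s>K-a$.

(b) With $\kappa=K/a$, integration gives
$$\Pr[P+P'\le K]=\mathbb E[a/P]=\frac2\kappa+\frac{2\ln(\kappa-1)}{\kappa^2}.$$

(c) For $0\le y<K-2a$ we have $\Pr[\,|P+P'-K|\le y\,]\le 4y/a$. Indeed, on this event one of the prices is off its atom and lies in an interval of length $2y$ determined by the other.

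A submodular buyer never values two items as strict complements. He may nevertheless need both of them in order to do without other items.

**Theorem 2.** *There is a coverage valuation on six items, with $m_i=0$ for all $i$, such that under every maximal decision map some mixed Nash equilibrium gives every seller expected utility at least $1$.*

**Proof.** Let $B=\{3,4,5,6\}$. The universe is $\{1,2\}\times B\times B$, and each item covers the triples in which it appears. Thus
$$v(S)=32-zy^2,\qquad z=|\{1,2\}\setminus S|,\quad y=|B\setminus S|,$$
and all $m_i$ vanish. Sellers $1$ and $2$ draw independent prices $P_1,P_2$ from $F_{1,8}$. Each seller in $B$ posts the price $2$.

The buyer minimizes his *cost* $p(S)+zy^2$, which equals

- $P_1+P_2+2(4-y)$ if $z=0$;
- $P_t+7+(y-1)^2$ if $z=1$ and $S\cap\{1,2\}=\{t\}$;
- $8+2y(y-1)$ if $z=2$.

If $P_1+P_2<8$, he buys $\{1,2\}$. If $P_1+P_2>8$, then both prices exceed $1$. The demanded sets are then $B$ and its three-element subsets, so he buys $B$. By Example 1, sellers $1$ and $2$ earn $1$ each, and each seller in $B$ earns $2q$, where
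$$q=\Pr[P_1+P_2>8]=\tfrac34-\tfrac{\ln 7}{32}>0.68.$$

Suppose seller $1$ deviates to a price $s$. If $s\le1$, he earns at most $1$. If $s>1$, he is chosen only when $s+P_2\le 8$, so he again earns at most $1$. Seller $2$ is symmetric.

Now take $i\in B$. Some demanded set always omits $i$, so he never sells at a price above $2$. Suppose he posts $2-x$ with $0<x<2$. Before this discount, every set containing $i$ costs at least $\min\{8,P_1+P_2+2\}$. Hence he sells only if $P_1+P_2\ge 8-x$. On $[6,8]$, the sum $P_1+P_2$ has density at most
$$\frac27+\int_1^7\frac{dt}{t^2(8-t)^2}=\frac27+\frac1{64}\Big(\frac{12}{7}+\frac{\ln7}{2}\Big)<0.33 .$$
The first term accounts for one price being at its atom, and the second for neither. The deviation therefore earns at most $(2-x)(q+0.33x)$, which is at most $2q$ because $q>0.66$. ∎

## 4 Uniqueness of Correlated Equilibria

The following inequality is used both here and in Section 5.

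**Lemma 3.** *In every correlated equilibrium, for every seller $i$ and every $s>0$,*
$$s\cdot\Pr[\,i\notin X,\ \tau_i>s\,]\le \mathbb E\big[(p_i-s)^+\,\mathbb I\{i\in X\}\big].$$

**Proof.** Consider the deviation $p_i\mapsto\min\{p_i,s\}$. If $i\in X$ and $p_i>s$, then $\tau_i>s$, so the seller still sells and loses $p_i-s$. If $i\notin X$ and $\tau_i>s$, then $p_i>s$, so he now sells and gains $s$. In all other cases he loses nothing. ∎

**Theorem 4.** *Let $v$ be gross substitutes and let $X$ be any decision map. In every correlated equilibrium, with probability one, $u_i(p)=m_i$ for all $i$ and $v(X(p))=v(N)$.*

**Proof.** Let $\bar p_i=\max\{m_i,\operatorname{ess\,sup}u_i(p)\}$, which is at most $v(N)$. Applying Lemma 3 with $s\downarrow\bar p_i$ shows that almost surely
$$i\notin X\ \Longrightarrow\ \tau_i\le\bar p_i.\tag{2}$$

We claim that $N\in D(v;\bar p)$. Suppose not. Let $f(S)=v(S)-\bar p(S)$, and let $\gamma>0$ be the difference between the two largest distinct values of $f$. Let $\mathcal B$ consist of the maximizers of $f$ that have the largest cardinality. Let $I$ be the set of sellers omitted by at least one member of $\mathcal B$, so $I\neq\emptyset$.

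If $i\notin S\in\mathcal B$, then $f(S\cup i)\le f(S)-\gamma$, and so $\bar p_i>v(i\mid S)\ge m_i$. Hence $\bar p_i=\operatorname{ess\,sup}u_i(p)>0$ for all $i\in I$. Put $\mu=\min_{i\in I}\bar p_i$, fix $0<\epsilon<\min\{\gamma,\mu/(n+1)\}$, and define the random sets
$$A=\{i\in I\cap X: p_i>\bar p_i-\epsilon\},\qquad C=\{j\in I\setminus X:\tau_j>\bar p_j-\epsilon\}.$$
The set $A$ is nonempty with positive probability.

We show that, almost surely, $C$ is nonempty whenever $A$ is. Take $i\in A$ and put $\delta=\bar p_i-p_i<\epsilon$. Choose $S\in\mathcal B$ omitting $i$, and apply the exchange property of $f$ to $X$, $S$ and $i$.

*Case (i): (E1) holds.* Then $f(X\setminus i)\ge f(X)+\gamma$. At prices $p$, dropping $i$ from $X$ raises the buyer's utility by at least $\gamma-\delta>0$, which is impossible.

*Case (ii): (E2) holds for some $j\in S\setminus X$.* Let $\Delta=f(S)-f((S\setminus j)\cup i)\ge0$. Taking $Y=(X\setminus i)\cup j$ in (1) gives
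$$\tau_j\ge p_j+\Delta+(\bar p_j-p_j)-\delta=\bar p_j+\Delta-\delta .$$
By (2), $\Delta\le\delta<\gamma$, so $\Delta=0$. Thus $(S\setminus j)\cup i\in\mathcal B$, and $j\in I$. Since $\tau_j>\bar p_j-\epsilon$, we have $j\in C$.

For $j\in I$, Lemma 3 with $s=\bar p_j-\epsilon$ gives $(\mu-\epsilon)\Pr[j\in C]\le\epsilon\Pr[j\in A]$. Summing over $j$,
$$(\mu-\epsilon)\Pr[A\ne\emptyset]\le(\mu-\epsilon)\,\mathbb E|C|\le\epsilon\,\mathbb E|A|\le \epsilon n\Pr[A\neq\emptyset].$$
This contradicts the choice of $\epsilon$ and proves the claim.

Since $N$ is demanded at $\bar p$, we have $\bar p_i\le m_i$, so $u_i(p)\le m_i$ almost surely. Any price below $m_i$ guarantees a sale, so $\mathbb E\,u_i(p)\ge m_i$. Therefore $u_i(p)=m_i$ almost surely.

Finally, almost surely each $i\notin X$ has $\bar p_i=m_i=0$, and so $v(i\mid X)=0$ by (1) and (2). Submodularity gives $v(X)=v(N)$. ∎

## 5 The Price of Anarchy

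For $0<q\le1$ define
$$c(q)=\frac{2}{1+q}+\frac{2q\ln(1/q)}{(1+q)^2}.$$
The derivative $c'(q)$ has the sign of $(1-q)\ln(1/q)-2(1+q)$, which decreases from $+\infty$ to $-4$. At its root $q^*\approx0.0908$, the number $\xi=(1+q^*)/(1-q^*)$ satisfies $q^*=e^{-2\xi}$, that is, $\xi\tanh\xi=1$. Substituting,
$$\max_q c(q)=c(q^*)=1+\xi\approx2.1997.$$

### 5.1 Submodular valuations: upper bound for correlated equilibria

The idea is to build up the full value $v(N)$ from independent copies of the equilibrium bundle. Lemma 3 controls what each new copy adds.

**Theorem 5.** *If $v$ is submodular, then for every decision map and every correlated equilibrium, $v(N)\le(1+\xi)\,\mathbb E\,v(X(p))$.*

**Proof.** Put $w_i(S)=v(i\mid S\cap[i-1])$ for $i\in S$, and $w_i(S)=0$ otherwise. Then $\sum_iw_i(S)=v(S)$. Let
$$W_i=w_i(X),\qquad Y_i=v(i\mid X),\qquad q_i=\Pr[i\in X].$$
For $i\in X$ we have $p_i\le v(i\mid X\setminus i)\le W_i$. Hence (1) and Lemma 3 give
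$$s\Pr[Y_i>s]\le\mathbb E(W_i-s)^+\qquad(s>0).\tag{3}$$

Let $X_1,X_2,\dots$ be independent copies of $X$, and let $Z_k=X_1\cup\dots\cup X_k$, with $Z_0=\emptyset$. Almost surely $Z_k$ eventually equals $Z=\{i:q_i>0\}$. For $i\notin Z$, (3) gives $Y_i=0$ almost surely, so $v(i\mid Z)=0$. Thus $v(Z)=v(N)$.

Adding the elements of $X_k$ to $Z_{k-1}$ in increasing order, submodularity gives
$$v(Z_k)-v(Z_{k-1})\le\sum_{i\in Z}\min\{w_i(X_k),\,v(i\mid X_1),\dots,v(i\mid X_{k-1})\}.$$
Take expectations, use independence, and sum over $k$:
$$v(N)\le\sum_{i\in Z}\sum_{k\ge1}\int_0^\infty\Pr[W_i>s]\Pr[Y_i>s]^{k-1}ds=\sum_{i\in Z}\int_0^\infty\frac{\Pr[W_i>s]}{1-\Pr[Y_i>s]}\,ds.\tag{4}$$

Fix $i\in Z$, and write $q=q_i$ and $\omega=\mathbb E\,W_i$. If $\omega=0$, the $i$-th integral is zero. Otherwise put $t(s)=\mathbb E(W_i-s)^+/\omega$. This Lipschitz function decreases from $1$ to $0$, and almost everywhere
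$$-\omega\,t'(s)=\Pr[W_i>s]\le q .$$
Hence $s\ge\omega(1-t(s))/q$, and (3) yields
$$\Pr[Y_i>s]\le \frac{q\,t(s)}{1-t(s)}.$$
Also $\Pr[Y_i>s]\le1-q$, because $Y_i=0$ when $i\in X$. Changing variables from $s$ to $t$, the $i$-th integral in (4) is at most
$$\omega\int_0^1\frac{dt}{\max\{q,\ 1-qt/(1-t)\}}=\omega\Big(1+\int_0^{1-q}\frac{1-t}{1-(1+q)t}\,dt\Big)=\omega\,c(q).$$
Since $\sum_i\mathbb E\,W_i=\mathbb E\,v(X)$, the theorem follows. ∎

### 5.2 Submodular valuations: matching lower bound for mixed equilibria

We first describe a lottery over bundles that sellers with fixed prices would be content with. We then show that any such lottery can be produced by a Nash equilibrium.

Let $\Sigma=\{0,1\}^d$, with $d\ge1$, be a set of *states* with the uniform distribution. A *template* consists of:

- a finite set $J$;
- a monotone submodular function $g$ on $J$, with $g(\emptyset)=0$ and $w_j:=g(\{j\})>0$ for all $j$;
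- bundles $B_\sigma\subseteq J$, for $\sigma\in\Sigma$, whose union is $J$.

Writing $q_j=\Pr_\sigma[j\in B_\sigma]$, we require three conditions.

**(T1)** There is a number $W$ with $g(B_\sigma)=w(B_\sigma)=W$ for all $\sigma$.

**(T2)** If $j\notin B_\sigma$ and $s=g(j\mid B_\sigma)$, then
$$s\cdot\Pr_{\sigma'}\big[\,j\in B_{\sigma'}\text{ or }g(j\mid B_{\sigma'})\ge s\,\big]<w_jq_j .$$

**(T3)** Each $B_\sigma$ contains a *marker* $j_\sigma$ that lies in no other bundle.

Condition (T2) says that it does not pay for $j$ to lower his price from $w_j$ in order to be added to more bundles.

**Lemma 6.** *For every template and every $\epsilon>0$ there are a submodular valuation $v$ and independent random prices $p$ such that, under every maximal decision map, $p$ is a mixed Nash equilibrium and*

1. *$W-\epsilon\le p(X)\le v(X)\le W+\epsilon$ almost surely;*
2. *$g(J)\le v(N)\le g(J)+\epsilon$;*
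3. *$\sum_{i\in N}m_i\le\sum_{j\in J}g(j\mid J\setminus j)+\epsilon$.*

In the proof, $d$ pairs of sellers with tiny values play Example 1, and each pair selects one bit of the state. Each $j\in J$ is split into many small sellers, none of whom has much influence on the state. The details are in Appendix A.

**Theorem 7.** *For submodular valuations, the Price of Anarchy is exactly $1+\xi$, both over mixed Nash equilibria and over correlated equilibria. The lower bound holds however ties are broken, provided the decision map is maximal.*

**Proof.** By Theorem 5 and Lemma 6, it suffices to find templates with $g(J)/W$ arbitrarily close to $c(q^*)$.

Let $k=2^d$, $1\le b<k$ and $\zeta>0$. Let $\Pi$ be the set of bijections $\lambda:\Sigma\to[k]$, viewed as rankings of the states. The set $J$ consists of $\Pi$ and one marker for each state, and
$$B_\sigma=\{\lambda\in\Pi:\lambda(\sigma)\le b\}\cup\{j_\sigma\}.$$

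For $E\subseteq\Sigma$ of size $\ell\ge b$, let $\Pi_E$ be the set of rankings whose first $\ell$ states form $E$. Put $r_\ell=b\,(\ell-1)!\,(k-\ell)!=|\Pi_E|\,b/\ell$. Then
$$|B_\sigma\cap\Pi_E|=\begin{cases}r_\ell&\text{if }\sigma\in E,\\ 0&\text{if }\sigma\notin E.\end{cases}\tag{5}$$
Define positive weights $\mu_b,\dots,\mu_k$ by $\mu_b+\dots+\mu_\ell=1/(b+k-\ell)$, and let
$$g(R)=\sum_{\ell=b}^k\mu_\ell\sum_{|E|=\ell}\min\{r_\ell,|R\cap\Pi_E|\}+\zeta\min\{r_k,|R\cap\Pi|\}+\zeta\,\mathbb I\{R\text{ contains a marker}\}.$$

This function is monotone and submodular. A ranking lies in exactly one $\Pi_E$ for each $\ell$, so $w_\lambda=1/b+\zeta$ and $q_\lambda=b/k$. By (5), $g$ is additive on each $B_\sigma$. Thus (T1) holds, and $W\to k!/k$ as $\zeta\to0$. Condition (T3) holds by construction.

A marker has marginal value zero with respect to every other bundle, so it satisfies (T2). If $\lambda(\sigma)=t>b$, then (5) gives
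$$g(\lambda\mid B_\sigma)=\mu_b+\dots+\mu_{t-1}=\frac1{b+k-t+1}.$$
The event in (T2) consists of the states of rank at most $b$ or at least $t$, and there are $b+k-t+1$ of these. So the left side of (T2) is $1/k$, which is less than $w_\lambda q_\lambda$.

Finally, $g(J)\ge\sum_\ell\mu_\ell\,k!\,b/\ell$, with equality in the limit $\zeta\to0$. In this limit $g(J)/W$ tends to
$$1+\sum_{\ell=b+1}^k\frac{kb}{\ell\,(b+k-\ell)(b+k-\ell+1)}.$$
As $k\to\infty$ with $b/k\to q\in(0,1)$, this Riemann sum converges to
$$1+q\int_q^1\frac{dx}{x(1+q-x)^2}=c(q).$$
Take $q=q^*$. ∎

The division of the surplus can change even more than its size.

**Corollary 8.** *For every $\epsilon>0$ there is a submodular valuation with $1\le v(N)\le1+\epsilon$ for which, under every maximal decision map, the sellers earn at most $\epsilon$ in total in every pure equilibrium, but at least $1-\epsilon$ in some mixed equilibrium.*

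**Proof.** Apply Lemma 6 with $d=1$, $J=\{j_0,j_1\}$, $B_\sigma=\{j_\sigma\}$ and $g(R)=\mathbb I\{R\ne\emptyset\}$. In every pure equilibrium seller $i$ earns $m_i$, by [3, Section 4.1]. ∎

## Appendix A: Realizing a Template in Equilibrium

This appendix proves Lemma 6. We choose, in this order, a small $\eta>0$, a small $\theta\in(0,1/2)$, a small $K>0$ and a large integer $M$. Each is chosen in terms of the template, $\epsilon$ and the earlier parameters.

The probability in Example 1(b) exceeds $1/2$ at $\kappa=4$ and is below $1/2$ at $\kappa=8$. Fix a $\kappa$ at which it equals $1/2$, and put $a=K/\kappa$.

### A.1 Adding the coins

Let $T$ consist of $2d$ new items, arranged in pairs $r=1,\dots,d$. Let $T_\sigma$ be the union of the pairs with $\sigma_r=1$, and put $L_\sigma=B_\sigma\cup T_\sigma$. We call the sets $L_\sigma$ *regular*. Because of the markers, two regular sets differ in at least two elements.

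For $t$ in pair $r$, let $C_t=\{t\}\cup\{j_\sigma:\sigma_r=0\}$. For $R\subseteq J\cup T$, let $\Phi(R)$ count the subsets of $R\cap J$ that are contained in no bundle. Put
$$\Gamma=2^{|J|}/\min_jw_j,\qquad \beta_\sigma=(1/\theta-2)K(d-|\sigma|),$$
where $|\sigma|=\sum_r\sigma_r$. Define
$$h(R)=g(R\cap J)+\eta\big[\Gamma w(R\cap J)-\Phi(R)\big]+\sum_\sigma\beta_\sigma\,\mathbb I\{j_\sigma\in R\}+K\sum_{t\in T}\mathbb I\{R\cap C_t\neq\emptyset\}.$$

The function $\Phi$ is a sum of supermodular indicators $\mathbb I\{Q\subseteq R\}$, and its marginals are at most $2^{|J|}$. Hence every term of $h$ is monotone and submodular. Moreover, $h(R)\to g(R\cap J)$ as $\eta$ and $K/\theta$ tend to zero.

Let $\omega_j=h(\{j\})$ for $j\in J$, and note that $h(\{t\})=K$ for $t\in T$. Each $C_t$ meets $L_\sigma$ in exactly one element, so by (T1) the function $h$ is additive on $L_\sigma$. Also
$$\omega(B_\sigma)=(1+\eta\Gamma)W+K(d-|\sigma|)/\theta .$$

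Give $j\in J$ the price $(1-\theta)\omega_j$. Give the items of $T$ arbitrary prices $P\in[a,\infty)^T$, and call the prices in pair $r$ $P_r$ and $P'_r$. Let $U(R)$ be $h(R)$ minus the price of $R$. Then
$$U_\sigma:=U(L_\sigma)=U_0+\sum_{r:\sigma_r=1}(K-P_r-P'_r),\qquad U_0=\theta(1+\eta\Gamma)W+Kd.$$
Let $U^*=\max_\sigma U_\sigma=U_0+\sum_r(K-P_r-P_r')^+$.

**Lemma 9.** *For all $P\in[a,\infty)^T$, every non-regular set $R$ satisfies $U(R)\le U^*-a$.*

**Proof.** Let $Q=R\cap J$. The items of $T$ add at most $2dK$ to the value of $Q$.

*Case (i): $Q$ lies in no bundle.* Then $\Phi(Q)\ge1$, so $h(Q)\le\omega(Q)-\eta$. Therefore
$$U(R)\le\theta\,\omega(J)-\eta+2dK .$$
Since $\theta\,\omega(J)\le\theta(1+\eta\Gamma)w(J)+2^ddK$, this is at most $-a\le U^*-a$ for small $\theta$ and $K$.

*Case (ii): $Q\subsetneq B_\sigma$.* Then $U(R)\le U_0-\theta\min_jw_j+2dK$, which is at most $U_0-a$ for small $K$.

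*Case (iii): $Q=B_\sigma$.* Here $U(R)-U_0$ is a sum of one contribution from each pair.

- A pair with $\sigma_r=1$ contributes $K-P_r-P'_r$ if both its members are in $R$, $-P_t$ if only $t$ is, and $-K$ if neither is.
- A pair with $\sigma_r=0$ contributes minus the price of its members in $R$.

Every contribution is at most $(K-P_r-P_r')^+$. Since $R\ne L_\sigma$, at least one is at most $-a$. ∎

For $j\notin B_\sigma$, put $e_{j\sigma}=h(j\mid L_\sigma)+\eta$. As $\eta$, $\theta$ and $K/\theta$ tend to zero, $e_{j\sigma}\to g(j\mid B_\sigma)$ and $(1-\theta)\omega_j\to w_j$. For small parameters, $e_{j\sigma'}\ge e_{j\sigma}$ therefore implies $g(j\mid B_{\sigma'})\ge g(j\mid B_\sigma)$. So the strict inequality (T2) persists:
$$e_{j\sigma}\cdot\Pr_{\sigma'}\big[\,j\in B_{\sigma'}\text{ or }e_{j\sigma'}\ge e_{j\sigma}\,\big]<(1-\theta)\,\omega_jq_j.\tag{6}$$
In particular, $e_{j\sigma}<(1-\theta)\omega_j$.

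From now on $\eta,\theta,K$ are fixed. Constants in $O(\cdot)$ may depend on them, but not on $M$ or $P$.

### A.2 Splitting the sellers

Replace each $j\in J$ by a group $N_j$ of $M$ *small* sellers, and let $N=T\cup\bigcup_jN_j$. Define $\varphi:\{0,\dots,M\}\to[0,1]$ by
$$\varphi(0)=0,\qquad \varphi(M-1)=1-\frac{1-\theta}{M},\qquad \varphi(M)=1,$$
with $\varphi$ linear between $0$ and $M-1$. This function is increasing and concave. Its increments are at most $1/(M-1)$, and $\varphi(k)\le(k+1)/M$.

For $S\subseteq N$, let $R_S$ be the random set consisting of $S\cap T$ together with each $j\in J$ independently with probability $x_j=\varphi(|S\cap N_j|)$. Define
$$v(S)=\mathbb E\,h(R_S).$$
For $i\in N_j\setminus S$ and $k=|S\cap N_j|$,
$$v(i\mid S)=[\varphi(k+1)-\varphi(k)]\cdot\mathbb E\,h(j\mid R_S\setminus j).\tag{7}$$
Both factors are nonnegative and non-increasing in $S$. The same is true of $v(t\mid S)=\mathbb E\,h(t\mid R_S)$ for $t\in T$. Thus $v$ is monotone and submodular.

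Each seller in $N_j$ posts the price $\pi_j=(1-\theta)\omega_j/M$. Let $\hat U(S)$ be the buyer's utility for $S$ at these prices and $P$.

The set $S_\sigma=T_\sigma\cup\bigcup_{j\in B_\sigma}N_j$ has utility $U_\sigma$. By (7),
$$v(i\mid S_\sigma\setminus i)=\pi_j\qquad\text{for } i\in N_j,\ j\in B_\sigma.\tag{8}$$
By submodularity, it follows that $\hat U(S')\le U_\sigma$ whenever $T_\sigma\subseteq S'\subseteq S_\sigma$.

**Lemma 10.** *For large $M$ and all $P\in[a,\infty)^T$, if $\hat U(S)\ge U^*-\max_j\pi_j$, then there is a state $\sigma$ with $S\cap T=T_\sigma$ and*
$$\hat U(S)\le U_\sigma-\sum_{j\notin B_\sigma}|S\cap N_j|\,\Big(\pi_j-\frac{e_{j\sigma}}M\Big).$$

**Proof.** The price of $S\cap N_j$ is at least $(1-\theta)\omega_j(x_j-1/M)$. Hence $\hat U(S)\le\mathbb E\,U(R_S)+O(1/M)$. By the hypothesis and Lemma 9, $R_S$ is non-regular with probability $O(1/M)$.

Given all coordinates of $R_S$ other than $j$, at most one of the two choices for $j$ yields a regular set. Thus $\min\{x_j,1-x_j\}=O(1/M)$ for every $j$. So $R_S$ equals one particular set with probability $1-O(1/M)$. For large $M$ this set must be some $L_\sigma$. In particular, $S\cap T=T_\sigma$.

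Let $S'=S\cap S_\sigma$. Then $R_{S'}$ is distributed as $R_S\cap L_\sigma$, so it also equals $L_\sigma$ with probability $1-O(1/M)$. For $i\in N_j$ with $j\notin B_\sigma$, (7) gives
$$v(i\mid S')\le\frac{h(j\mid L_\sigma)+O(1/M)}{M-1}\le\frac{e_{j\sigma}}M$$
for large $M$. The lemma follows from $v(S)\le v(S')+\sum_{i\in S\setminus S'}v(i\mid S')$ and $\hat U(S')\le U_\sigma$. ∎

By (6), each factor $\pi_j-e_{j\sigma}/M$ is positive. So the buyer's maximum utility is $U^*$, and every demanded set lies between $T_\sigma$ and $S_\sigma$ for some $\sigma$ with $U_\sigma=U^*$.

### A.3 The equilibrium

**Proof of Lemma 6.** Let the small sellers post the prices $\pi_j$, and let the sellers in $T$ draw independent prices from $F_{a,K}$. Almost surely $U_\sigma$ has a unique maximizer $\sigma^*$, given by $\sigma_r^*=\mathbb I\{P_r+P_r'<K\}$. By the choice of $\kappa$, the state $\sigma^*$ is uniform on $\Sigma$.

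The set $S_{\sigma^*}$ is demanded and contains every demanded set, so a maximal decision map selects it. Each seller in $T$ therefore earns $a$, and each seller in $N_j$ earns $\pi_jq_j$. We check the deviations.

*Sellers in $T$.* A price $s\le a$ earns at most $a$. Suppose a member of pair $r$ posts $s>a$. By Lemma 10 he is chosen only if some optimal state has $\sigma_r=1$. This requires the pair's prices to sum to at most $K$. By Example 1(a), he earns at most $a$.

*Small sellers raising their price.* Let $i\in N_j$. By (8), the set $S_{\sigma^*}\setminus i$ has utility $U^*$. So $i$ never sells at a price above $\pi_j$.

*Small sellers lowering their price.* Let $i\in N_j$ post $s=\pi_j-y$ with $0<y<\pi_j$, and suppose the buyer then chooses a set $S\ni i$. At the original prices, $\hat U(S)\ge U^*-y$. Let $\sigma$ be the state given by Lemma 10.

- If $\sigma=\sigma^*$, then either $j\in B_{\sigma^*}$, or $\pi_j-e_{j\sigma^*}/M\le y$. The latter means $e_{j\sigma^*}\ge Ms$.
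- If $\sigma\ne\sigma^*$, then $U^*-U_\sigma\le y$, so some pair has $|K-P_r-P'_r|\le y$. For large $M$, Example 1(c) bounds the probability of this by $4dy/a$.

The deviation therefore earns at most
$$s\cdot\Pr_\sigma\big[\,j\in B_\sigma\text{ or }e_{j\sigma}\ge Ms\,\big]+\frac{4d\,\pi_j}{a}\,y.\tag{9}$$

If no $e_{j\sigma}$ is at least $Ms$, then (9) equals $\pi_jq_j-y\,(q_j-4d\pi_j/a)$. This is at most $\pi_jq_j$ for large $M$, since $\pi_j=O(1/M)$.

Otherwise, apply (6) to the smallest $e_{j\sigma}$ that is at least $Ms$. The first term of (9) is then at most $\pi_jq_j-\rho/M$, where $\rho>0$ is the least slack in (6) and does not depend on $M$. The second term is $O(1/M^2)$. So for large $M$ the deviation is again unprofitable, and the prices form a mixed Nash equilibrium.

It remains to verify the three estimates.

1. We have $v(X)=h(L_{\sigma^*})$, and $v(X)\ge p(X)\ge(1-\theta)\,\omega(B_{\sigma^*})\ge(1-\theta)W$.
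2. We have $v(N)=h(J\cup T)\ge g(J)$.
3. For $t\in T$ we have $m_t=0$, because $C_t$ contains a marker. By (7), $\sum_{i\in N_j}m_i=(1-\theta)\,h(j\mid(J\cup T)\setminus j)$.

Since $h(R)$ is arbitrarily close to $g(R\cap J)$ and $\theta$ is arbitrarily small, all three estimates follow. ∎
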